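\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathcal{F}}

\title{\textbf{Coloring squares of graphs with no $K_5$-minor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Havet, van den Heuvel, McDiarmid and Reed proved that the square of a planar graph of maximum degree $\Delta$ can be colored with $(\frac32+o(1))\Delta$ colors, and asked which constant replaces $\frac32$ in other minor-closed classes. We show that the optimal constant is $2$ for graphs with no $K_5$-minor, and even for graphs with no subdivision of $K_5$. For graphs with no $K_{4,t}$-minor, $t\ge4$, it is $\frac73$. Both results follow from a theorem on graphs of bounded arrangeability with no $K_{r+1,t}$-subgraph. For these graphs the constant is at most $r-1+\frac1r$, and when $r\ge3$ it drops to at most $r-1$ unless they contain large blow-ups of a projective plane of order $r-1$.

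\bigskip\noindent
\emph{Keywords}: Graph squares; excluded minors; arrangeability; projective planes.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. Its \emph{square} $G^2$ has the same vertices as $G$, two of them being adjacent when their distance in $G$ is one or two. Each closed neighborhood $N[v]$ is a clique of $G^2$, so the chromatic number $\chi(G^2)$ exceeds the maximum degree $\Delta(G)$. For a class of graphs $\F$, we set
\[
D_\F=\limsup_{\Delta\to\infty}\ \frac1\Delta\,\max\{\chi(G^2) : G\in\F,\ \Delta(G)\le\Delta\}.
\]

Wegner~\cite{Weg} conjectured that $\chi(G^2)\le\lfloor\frac32\Delta\rfloor+1$ for planar graphs of maximum degree $\Delta\ge8$, and gave examples attaining this bound. Havet, van den Heuvel, McDiarmid and Reed~\cite{HHMR} proved that $D_\F=\frac32$ for planar graphs. More generally, they proved that $D_\F\le\frac32$ for every minor-closed class that excludes some $K_{3,t}$ (see also~\cite{AEH} for graphs on surfaces). Their proof, which also applies to list coloring, reduces the problem to coloring the edges of a multigraph on the vertices of large degree, and then builds on the work of Kahn~\cite{Kah}.

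The value $D_\F$ is finite for every proper minor-closed class, because $q$-degenerate graphs satisfy $\chi(G^2)\le(2q-1)\Delta(G)+1$, see~\cite{KMR}. For graphs with no $K_5$-minor, this gives $D_\F\le9$. Havet \emph{et al.}~\cite{HHMR} asked for the value of $D_\F$ when $\F$ is a given minor-closed class. Once $\F$ contains all the graphs $K_{3,t}$, three vertices may have many common neighbors, and the multigraph in their proof has to be replaced by a hypergraph.

\medskip

Lower bounds come from the following construction. For a family $H$ of sets, the \emph{$m$-blow-up} of $H$ is the bipartite graph whose vertices are the points of $H$ together with $m$ copies of each set of $H$, each copy being adjacent to the points of its set. If the sets of $H$ pairwise intersect, then all the copies form a clique in the square.

Take as points the six pairs of elements of $\{1,2,3,4\}$, and for $1\le i\le 4$ let the $i$-th set consist of the three pairs containing $i$. For $m\ge2$, the $m$-blow-up $G_m$ of this family has maximum degree $2m$, and $\chi(G_m^2)\ge4m$. These graphs were used in~\cite{HHMR} to show that $D_\F\ge2$ for graphs with no $K_{4,4}$-minor.

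A second example is a \emph{projective plane of order $r-1$}. It has $r^2-r+1$ points and as many lines, each line has $r$ points, each point lies on $r$ lines, and any two lines meet in exactly one point. Its $m$-blow-up has maximum degree $\Delta=rm$, and the square contains a clique of size $(r-1+\frac1r)\Delta$.

\medskip

We will show that these examples are asymptotically optimal. In Section~\ref{sec:minors}, we state a general upper bound for graphs of bounded arrangeability. We deduce that $D_\F=2$ for graphs with no $K_5$-minor, and that $D_\F=\frac73$ for graphs with no $K_{4,4}$-minor. More generally, for graphs with no $K_{r+1,t}$-minor, where $r\ge3$ and $t\ge(r-1)^2$, we obtain that $D_\F=r-1+\frac1r$ if and only if there is a projective plane of order $r-1$.

The upper bound is proved in two steps. In Section~\ref{sec:hyp}, we color the edges of hypergraphs in which each vertex lies in few distinct edges. In Section~\ref{sec:arr}, we reduce the coloring of squares to that problem. Both steps are elementary and deterministic, so we also obtain a short proof that $D_\F=\frac32$ for planar graphs, which extends to graphs drawn with a bounded number of crossings per edge.

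\section{Excluded minors}\label{sec:minors}

Given a linear ordering $\prec$ of the vertices of $G$, let $A(v)$ be the set of vertices $u\prec v$ such that $u$ and $v$ have a common neighbor $y$ with $v\prec y$. The \emph{arrangeability} of $G$, introduced by Chen and Schelp~\cite{CS}, is the minimum of $\max_v|A(v)|$ over all orderings. R\"odl and Thomas~\cite{RT} proved that graphs with no subdivision of $K_p$ have arrangeability at most $p^8$. In particular, arrangeability is bounded in every proper minor-closed class.

\begin{theorem}\label{th:main}
Let $k\ge0$, $r\ge2$ and $t\ge1$ be integers. Let $G$ be a graph with arrangeability at most $k$, maximum degree at most $\Delta$, and no subgraph isomorphic to $K_{r+1,t}$. Then, as $\Delta\to\infty$,
\[
\chi(G^2)\le c\,\Delta+O\!\left(\frac{\Delta\ln\ln\Delta}{\ln\Delta}\right)
\]
in each of the following two cases, with an implicit constant depending only on $k$, $r$ and $t$.
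\begin{itemize}
\item[(i)] $c=r-1+\frac1r$.
\item[(ii)] $c=r-1$, $r\ge3$, and no subgraph of $G$ is the $t$-blow-up of a projective plane of order $r-1$.
\end{itemize}
\end{theorem}

We postpone the proof to Sections~\ref{sec:hyp} and~\ref{sec:arr}, and first derive the values of $D_\F$ announced above.

\begin{theorem}\label{th:k5}
If $\F$ is the class of graphs with no $K_5$-minor, or the class of graphs with no subdivision of $K_5$, then $D_\F=2$.
\end{theorem}

\begin{proof}
The first class is contained in the second, so we prove the upper bound for the second class and the lower bound for the first.

The graph $K_{4,7}$ contains a subdivision of $K_5$. Indeed, take as branch vertices the four vertices of the small side and one vertex of the large side, and use the six remaining vertices to join the six pairs of the small side. The $7$-blow-up of a projective plane of order $2$ contains a subdivision of $K_7$, since the three pairs of points on a line can be joined through three copies of that line. Hence Theorem~\ref{th:main}(ii) applies to graphs with no subdivision of $K_5$, with $k=5^8$, $r=3$ and $t=7$. This gives $D_\F\le2$.

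For the lower bound, we check that the graphs $G_m$ of the introduction have no $K_5$-minor. Join two points of $G_m$ whenever they lie in a common set. The six points now induce an octahedron, and the whole graph is obtained from this octahedron by repeatedly gluing copies of $K_4$ along triangles. The octahedron and $K_4$ are planar, and gluing along a clique does not create a $K_5$-minor. Thus $D_\F\ge2$.
\end{proof}

\begin{theorem}\label{th:krt}
Let $r\ge3$ and $t\ge(r-1)^2$, and let $\F$ be the class of graphs with no $K_{r+1,t}$-minor. The following are equivalent:
\begin{itemize}
\item[(i)] $D_\F=r-1+\frac1r$.
\item[(ii)] $D_\F>r-1$.
\item[(iii)] There is a projective plane of order $r-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{th:main}(ii).

Assume (iii). By Theorem~\ref{th:main}(i), it suffices to show that every blow-up $G$ of a projective plane of order $r-1$ belongs to $\F$. Suppose that $G$ has a $K_{r+1,t}$-minor. The copies of the lines are pairwise non-adjacent, so a branch set containing no point is a single vertex of degree $r$. This is impossible, since $t\ge r+1$ and thus $K_{r+1,t}$ has minimum degree $r+1$. So every branch set contains a point. But there are $r+1+t\ge r^2-r+2$ branch sets and only $r^2-r+1$ points, a contradiction.
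\end{proof}

Since projective planes exist for all prime power orders, this determines $D_\F$ for infinitely many values of $r$. The Fano plane gives the first case.

\begin{corollary}
For every $t\ge4$, the class $\F$ of graphs with no $K_{4,t}$-minor satisfies $D_\F=\frac73$.
\end{corollary}

Theorem~\ref{th:main} only forbids a subgraph, so it also applies to classes in which every graph appears as a minor.

\begin{corollary}
For every $\ell\ge0$, the class $\F$ of graphs that can be drawn in the plane with at most $\ell$ crossings per edge satisfies $D_\F=\frac32$.
\end{corollary}

\begin{proof}
This class has bounded expansion~\cite{NOW}, and therefore bounded generalized coloring numbers~\cite{Zhu}. In particular it has bounded arrangeability. The crossing number of $K_{3,t}$ is quadratic in $t$ while its number of edges is linear, so some $K_{3,t}$ is not in $\F$. Theorem~\ref{th:main}(i) with $r=2$ gives the upper bound. The lower bound is given by the blow-ups of the three edges of a triangle, which are planar.
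\end{proof}

\section{Hypergraphs}\label{sec:hyp}

In a \emph{hypergraph} $H$, edges are non-empty sets and may be repeated. The \emph{degree} of a vertex counts the edges containing it with their multiplicities, and the \emph{support} of $H$ is the set of its distinct edges. We write $\chi'(H)$ for the least number of colors in a coloring of the edges in which intersecting edges, including copies of the same edge, get different colors.

Fix $r\ge2$. We say that $c$ is \emph{admissible} for $H$ if all edges of $H$ have size at most $r$, and one of the following holds:
\begin{itemize}
\item $c=r-1+\frac1r$;
\item $c=r-1$, $r\ge3$, and no subfamily of the support is a projective plane of order $r-1$.
\end{itemize}
Deleting edges preserves admissibility. The goal of this section is the following bound.

\begin{theorem}\label{th:hyp}
Let $H$ be a hypergraph of maximum degree at most $D$, where $D\ge1$, in which every vertex lies in at most $d$ distinct edges. If $c$ is admissible for $H$, then $\chi'(H)\le cD+3rd\sqrt D$.
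\end{theorem}

The two values of $c$ and the role of projective planes go back to the work of F\"uredi~\cite{Fur} and of F\"uredi, Kahn and Seymour~\cite{FKS} on fractional matchings. The next lemma is an integral version of the counting argument that is applied to extreme fractional matchings in~\cite{Fur} and by Chan and Lau~\cite{CL}. Call $H$ \emph{thin} if, for every $s$, any $s$ distinct edges cover at least $s$ vertices.

\begin{lemma}\label{lem:thin}
Let $D\ge0$ be a real number and let $H$ be a thin hypergraph of maximum degree at most $D$. If $c$ is admissible for $H$, then $\chi'(H)\le cD$.
\end{lemma}

\begin{proof}
We use induction on the number of edges, counted with multiplicities, for all $D$ simultaneously. We may assume that $H$ has an edge, is connected, and has no isolated vertex.

Suppose first that some vertex $v$ lies in at most $r-1$ distinct edges. Among them, let $e$ have the largest multiplicity $m$. Then $m\le D$, and $v$ has degree at most $(r-1)m$. The number of edges meeting $e$, including the $m$ copies of $e$, is therefore at most
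\[
(r-1)m+(r-1)(D-m)=(r-1)D\le cD.
\]
We remove one copy of $e$ and color the other edges with $\lfloor cD\rfloor$ colors by induction. One of these colors is available for the removed copy.

Suppose now that every vertex lies in at least $r$ distinct edges. If $H$ has $n$ vertices and $s$ distinct edges, then counting incidences gives $rn\le rs$, while $s\le n$ since $H$ is thin. So $s=n$, every edge has size $r$, and every vertex lies in exactly $r$ distinct edges. The intersection graph $Q$ of the support is connected and has maximum degree at most $r(r-1)$. Hence $\chi(Q)\le r^2-r+1$.

If $r\ge3$ and equality holds, then $Q$ is a complete graph on $r^2-r+1$ vertices by Brooks' theorem~\cite{Bro}. Each edge of the support then meets $r(r-1)$ others, so it meets each of them in exactly one vertex, and the support is a projective plane of order $r-1$. It follows that $\chi(Q)\le cr$ for both admissible values of $c$.

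We color one copy of each edge using at most $cr$ colors. The remaining edges form a thin hypergraph of maximum degree at most $D-r$, and by induction they can be colored with at most $c(D-r)$ new colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hyp}]
We split most of $H$ into $R=\lceil\sqrt D\,\rceil$ thin hypergraphs. Let $M$ be the vertex-edge incidence matrix of the support, and let $m$ be the vector of multiplicities, so that $Mm$ is the vector of degrees.

Set $m_1=m$. For $i=1,\dots,R$, assume that we have a real vector $m_i\ge0$ with $Mm_i=\frac{R-i+1}{R}Mm$. The polytope
\[
\{z : 0\le z\le m_i,\ Mz=\tfrac1R Mm\}
\]
contains $m_i/(R-i+1)$. Let $z_i$ be one of its extreme points, and set $m_{i+1}=m_i-z_i$. At the end we have $m_{R+1}\ge0$ and $Mm_{R+1}=0$. Hence $m_{R+1}=0$ and $m=z_1+\dots+z_R$.

Let $E_i$ be the set of edges $e$ of the support with $0<z_i(e)<m_i(e)$. The corresponding columns of $M$ are linearly independent, for otherwise $z_i$ could be moved in two opposite directions inside the polytope. In particular, any $s$ edges of $E_i$ cover at least $s$ vertices. Let $H_i$ consist of $\lfloor z_i(e)\rfloor$ copies of each $e\in E_i$. Then $H_i$ is thin and has maximum degree at most $D/R$. By Lemma~\ref{lem:thin}, the hypergraphs $H_1,\dots,H_R$ can be colored with disjoint sets of colors, using at most $cD$ colors in total.

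It remains to count the copies of an edge $e$ that are left over. Each index $i$ with $e\in E_i$ contributes less than $1$ through rounding. If $e\notin E_i$ and $z_i(e)>0$, then $m_{i+1}(e)=0$. This happens for at most one index, which contributes $z_i(e)\le D/R$. So at most $R+D/R\le3\sqrt D$ copies of $e$ are left. The leftover hypergraph has maximum degree at most $3d\sqrt D$, and we color it greedily with at most $3rd\sqrt D$ new colors.
\end{proof}

\section{Arrangeability}\label{sec:arr}

We now prove Theorem~\ref{th:main}. Each vertex will be represented by a set of at most $r$ of its neighbors, called its core. Conflicts between vertices with intersecting cores are handled by Theorem~\ref{th:hyp}. The other conflicts form a graph of small degeneracy, and they are handled by giving each core some spare colors. For this to be affordable, a core must be shared by many more vertices than it needs spare colors. We ensure this by first splitting $V(G)$ into parts, each with its own threshold.

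Throughout the section, implicit constants depend only on $k$, $r$ and $t$. Set
\[
L=\left\lfloor\frac{\ln\Delta}{6\ln\ln\Delta}\right\rfloor,\qquad
\lambda=(\ln\Delta)^2,\qquad
d=r\Delta^{1/3},\qquad
\mu_j=\Delta^{2/3}\lambda^j\quad(0\le j\le L),
\]
so that $\mu_L\le\Delta$. We may assume that $\Delta$ is large enough to have $L\ge2r$ and $\mu_0\ge(t+1)r^2$.

Fix an ordering $\prec$ such that $|A(v)|\le k$ for all $v$, and let $N^-(y)$ be the set of neighbors of $y$ that precede $y$. If $v$ is the last vertex of $N^-(y)$, then the other ones belong to $A(v)$. Hence $|N^-(y)|\le k+1$.

A \emph{prefix} of $y$ is a non-empty initial segment of $N^-(y)$ with respect to $\prec$. The \emph{weight} of a prefix $P$ is the number of vertices of $G$ of which $P$ is a prefix. Among the prefixes of a given vertex, the weight does not increase with the length.

\begin{observation}\label{obs}
The following properties hold.
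\begin{itemize}
\item[(a)] A prefix of weight at least $\mu_0$ has at most $r$ vertices.
\item[(b)] For $\mu\ge\mu_0$, every vertex belongs to at most $r\Delta/\mu\le d$ prefixes of weight at least $\mu$.
\item[(c)] Every vertex is the last vertex of at most $2^k$ prefixes.
\item[(d)] The constant $c$ is admissible for every hypergraph whose edges are prefixes of weight at least $\mu_0$.
\end{itemize}
\end{observation}

\begin{proof}
The vertices of a prefix of weight at least $\mu_0$ have at least $\mu_0\ge t$ common neighbors, which gives (a). By (a), each vertex has at most $r$ prefixes of weight at least $\mu_0$. A prefix containing $v$ can only be a prefix of neighbors of $v$, so the weights of the prefixes considered in (b) add up to at most $r\Delta$. This gives (b). If $v$ is the last vertex of a prefix $P$, then $P\setminus\{v\}\subseteq A(v)$, which gives (c).

In case (i) of Theorem~\ref{th:main}, (d) follows from (a). In case (ii), suppose that some prefixes of weight at least $\mu_0$ form a projective plane of order $r-1$. It has fewer than $r^2$ points and fewer than $r^2$ lines, and the points of each line have at least $(t+1)r^2$ common neighbors. We can therefore choose $t$ common neighbors for each line in turn, avoiding the points and the vertices chosen before. This yields the $t$-blow-up of the plane as a subgraph of $G$, a contradiction.
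\end{proof}

For a vertex $y$, let $P(y)$ be its longest prefix of weight at least $\mu_0$, with $P(y)=\emptyset$ if there is none.

\begin{lemma}\label{lem:split}
There is a partition $V_1,\dots,V_L$ of $V(G)$ such that for each $j$:
\begin{itemize}
\item[(a)] no vertex of $V_j$ has a prefix whose weight lies in the interval $[\mu_{j-1},\mu_j)$;
\item[(b)] for every vertex $v$, at most $\frac{\Delta}{L-r}+d$ vertices $y\in V_j$ satisfy $v\in P(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $j\in\{1,\dots,L\}$ \emph{safe} for $y$ if no prefix of $y$ has its weight in $[\mu_{j-1},\mu_j)$. The prefixes of $y$ of weight at least $\mu_0$ are the non-empty initial segments of $P(y)$, and there are at most $r$ of them. So at least $L-r$ indices are safe for $y$, and the set of safe indices depends only on $P(y)$.

For each set $P$ of the form $P(y)$, let $n_P$ be the number of vertices $y$ with $P(y)=P$. Distribute these vertices as evenly as possible among the parts with a safe index. Then (a) holds, and each part receives at most $\frac{n_P}{L-r}+1$ of them. By Observation~\ref{obs}(b), at most $d$ of the sets $P$ contain a given vertex $v$. The corresponding numbers $n_P$ count distinct neighbors of $v$, so they add up to at most $\Delta$. This proves (b).
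\end{proof}

In the next lemma, distances and weights are still computed in the whole graph $G$.

\begin{lemma}\label{lem:part}
For each $j$, the subgraph of $G^2$ induced by $V_j$ has chromatic number at most $\frac{c\Delta}{L-r}+O(\Delta/\lambda)$.
\end{lemma}

\begin{proof}
For $y\in V_j$, let the \emph{core} $C(y)$ be the longest prefix of $y$ of weight at least $\mu_j$, with $C(y)=\emptyset$ if there is none. Note that $C(y)\subseteq P(y)$. By Lemma~\ref{lem:split}(a), every prefix of $y$ that is longer than $C(y)$ has weight less than $\mu_{j-1}$.

For $v\in V(G)$, let
\[
\Sigma(v)=\{y\in V_j\cap N[v] : v\notin C(y)\}.
\]
At most $k+2$ vertices $y\in\Sigma(v)$ satisfy $y\preceq v$. If $y\in\Sigma(v)$ and $v\prec y$, then the prefix of $y$ ending at $v$ is longer than $C(y)$, so it has weight less than $\mu_{j-1}$. By Observation~\ref{obs}(c), we obtain $|\Sigma(v)|\le\rho$, where
\[
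\rho=k+2+2^k\lceil\mu_{j-1}\rceil.
\]

Let $F$ be the graph on $V_j$ in which two distinct vertices $y,y'$ are adjacent when some vertex of $N[y]\cap N[y']$ does not belong to $C(y)\cap C(y')$. Set $b=2(k+(k+2)\rho)$, so that $b=O(\mu_{j-1})$. We first show the following.

\medskip\noindent
($*$) The graph $F$ is $b$-degenerate.

\medskip\noindent
We adapt the count used by Dvo\v r\'ak and Esperet~\cite[Section 3]{DE} for neighborhood systems in graphs of bounded arrangeability. For $y\in V_j$, let
\[
B(y)=A(y)\ \cup\bigcup_{v\in N^-(y)\cup\{y\}}\Sigma(v).
\]
This set has at most $b/2$ elements. Consider an edge $yy'$ of $F$, and a vertex $v\in N[y]\cap N[y']$ outside $C(y)\cap C(y')$. If $v\in C(y)$, then $v\in N^-(y)$ and $y'\in\Sigma(v)$, so $y'\in B(y)$. Symmetrically, if $v\in C(y')$ then $y\in B(y')$. Otherwise both $y$ and $y'$ belong to $\Sigma(v)$, and we may assume that $y'\prec y$. If $v\preceq y$, then $y'\in\Sigma(v)\subseteq B(y)$. If $y\prec v$, then $y'\in A(y)\subseteq B(y)$.

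In all cases, $y'\in B(y)$ or $y\in B(y')$. So every subgraph of $F$ on $n$ vertices has at most $bn/2$ edges, which proves ($*$).

\medskip

Next we define a hypergraph $H$. For each non-empty set $C$ that is the core of exactly $m_C\ge1$ vertices of $V_j$, we put $m_C+b$ copies of $C$ in $H$. By Observation~\ref{obs}(b), each vertex lies in at most $r\Delta/\mu_j\le d$ distinct edges of $H$. Together with Lemma~\ref{lem:split}(b), this shows that the maximum degree of $H$ is at most
\[
D=\frac{\Delta}{L-r}+d+b\,\frac{r\Delta}{\mu_j}=\frac{\Delta}{L-r}+O(\Delta/\lambda).
\]
We have $d\sqrt D=O(\Delta^{5/6})=O(\Delta/\lambda)$. By Observation~\ref{obs}(d) and Theorem~\ref{th:hyp}, the edges of $H$ can be colored with $\frac{c\Delta}{L-r}+O(\Delta/\lambda)$ colors.

The \emph{palette} of a non-empty core $C$ is the set of the $m_C+b$ colors of its copies. Distinct intersecting cores have disjoint palettes. To the empty core we give a palette of $b+1$ new colors. Since $\mu_{j-1}\le\Delta/\lambda$, this adds only $O(\Delta/\lambda)$ colors.

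By ($*$), we can order $V_j$ so that each vertex has at most $b$ earlier neighbors in $F$. We color the vertices in this order. Each vertex $y$ takes a color from the palette of $C(y)$ that is not used on its earlier neighbors in $F$. When $C(y)\ne\emptyset$, it also avoids the colors of the at most $m_{C(y)}-1$ earlier vertices with the same core. The palettes are large enough for such a color to exist.

Finally, let $y,y'\in V_j$ be adjacent in $G^2$, so that $N[y]\cap N[y']\neq\emptyset$. If they are adjacent in $F$, they have different colors. Otherwise their cores intersect. If the two cores are equal, the colors differ by construction, and if not, they come from disjoint palettes. Hence the coloring is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:part} to $V_1,\dots,V_L$, with disjoint sets of colors. We obtain
\[
\chi(G^2)\le\frac{L}{L-r}\,c\Delta+O(L\Delta/\lambda)
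=c\Delta+O(\Delta/L)+O(\Delta/\ln\Delta)
=c\Delta+O\!\left(\frac{\Delta\ln\ln\Delta}{\ln\Delta}\right).\qedhere
\]
\end{proof}

\section{Remarks}

We have not determined $D_\F$ for every minor-closed class, and Theorem~\ref{th:krt} shows what this would involve. Finding the value for graphs with no $K_{14,144}$-minor would decide whether there is a projective plane of order $12$. For complete minors, the first case left open is $K_6$. The argument of Theorem~\ref{th:k5}, with $r=4$ and $t=11$, gives $2\le D_\F\le3$ for this class.

\medskip

In Theorem~\ref{th:main}, arrangeability cannot be replaced by degeneracy. A $2$-degenerate graph has no $K_{3,3}$-subgraph, but Hocquard, Kim and Pierron~\cite{HKP} constructed such graphs, of arbitrarily large maximum degree $\Delta$, whose squares contain a clique of size $\frac52\Delta$.

\medskip

Our proof assigns sets of colors to parts and to cores in advance. Unlike the proof in~\cite{HHMR}, it therefore gives no bound for list coloring. The error term comes from Lemma~\ref{lem:split}, and we have no reason to believe that it is sharp. It would be interesting to know whether graphs with no $K_5$-minor satisfy $\chi(G^2)\le2\Delta(G)+O(1)$.

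\end{document}
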